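\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Operators preserving asymptotic $\ell_1$ spaces: a short proof]
{Operators on $C[0,1]$ and asymptotic $\ell_1$ spaces:\\ a short proof of Gasparis's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gasparis states that an operator on $C[0,1]$ which is bounded below on an
asymptotic $\ell_1$ subspace is bounded below on a subspace isomorphic to $C[0,1]$.
We give a short, elementary derivation of this result from Rosenthal's theorem on operators
whose adjoint has non-separable range. The argument also applies to Schlumprecht's space.
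\end{abstract}
\maketitle

\section{Introduction}

It has long been conjectured that the infinite-dimensional complemented subspaces of $C[0,1]$
are, up to isomorphism, spaces of continuous functions on compact metric spaces; see \cite{r3}.
Much of the work on this problem concerns the subspaces on which a general operator is
invertible. An operator $T\colon E\to Y$ \emph{preserves a copy} of a Banach space $Z$ if it is
bounded below on a subspace of $E$ isomorphic to $Z$. The basic result is due to
H.~Rosenthal \cite{r1}:
\begin{itemize}
\item[(R)] \emph{If $Y$ is a Banach space and $T\colon C[0,1]\to Y$ is an operator such that
$T^*(Y^*)$ is not norm-separable, then $T$ preserves a copy of $C[0,1]$.}
\end{itemize}

Rosenthal asked whether the same conclusion holds whenever $T$ preserves a copy of an
infinite-dimensional space which does not contain $c_0$ (see \cite[Section 7]{dlt}). A positive
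answer would show that the complemented subspaces of $C[0,1]$ with separable dual are
$c_0$-saturated. J.~Bourgain \cite{b} answered the question positively for spaces of finite
cotype, and I.~Gasparis later gave another proof of this \cite{g2}. In \cite{g1}, Gasparis treated
asymptotic $\ell_1$ spaces, which need not have finite cotype. A space is called
\emph{asymptotic $\ell_1$} if it has a Schauder basis $(e_n)$ such that, for some $C>0$,
\begin{equation}\label{asy}
\Bigl\|\sum_{i=1}^m v_i\Bigr\|\ge C\sum_{i=1}^m\|v_i\|
\end{equation}
for all blocks $v_1<\dots<v_m$ of $(e_n)$ with $m\le\min\supp v_1$.

The purpose of this note is to give a short proof of the main theorem of \cite{g1}.

\begin{Thm}\label{T1}
Let $K$ be a compact metrizable space and $Y$ a Banach space. If an operator
$T\colon C(K)\to Y$ preserves a copy of an asymptotic $\ell_1$ space, then it preserves a copy
of $C(K)$.
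\end{Thm}

As in \cite{g1}, this follows from (R) and a statement about measures. A set
$\mathcal M\subset B_{C(K)^*}$ \emph{$\rho$-norms} a linear subspace $X$ of $C(K)$ if
$\sup_{\mu\in\mathcal M}|\mu(x)|\ge\rho\|x\|_\infty$ for all $x\in X$. It \emph{norms} $X$ if this
holds for some $\rho>0$.

\begin{Thm}\label{T2}
Let $K$ be a compact Hausdorff space. No norm-separable, $w^*$-compact subset of $B_{C(K)^*}$
norms an asymptotic $\ell_1$ subspace of $C(K)$.
\end{Thm}

The proof in \cite{g1} passes to positive measures by a lemma of Bourgain and obtains a
criterion for non-separability from the infinite Ramsey theorem. It verifies the criterion with
special vectors, the $(\alpha,\epsilon)$ blocks, built by transfinite induction along the Schreier
hierarchy. We keep its guiding idea, which develops one from \cite{b}: the measures should be
tested against a vector which is small on a compact family of finite sets, and whose restrictions
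are all nearly normed by one point of $K$. However, we use none of the tools just listed.

Our proof turns on a single inequality, \eqref{key} below. In Section \ref{S3} we derive it from
norm-separability by truncating functions. Bourgain and Gasparis also split functions according
to height (\cite[Lemma 7]{b}, \cite[Proposition 5.1]{g1}). Our truncations are continuous, and
so signed measures can be handled directly. In Section \ref{S4} we show that the inequality
cannot hold for an asymptotic $\ell_1$ norm. This replaces the construction of
$(\alpha,\epsilon)$ blocks \cite[Theorem 4.3]{g1}, where much of the work goes into not losing
the constant $C$ at each level of the induction. We accept this loss and recover it by iterating
the inequality, in the spirit of R.~C.~James's proof that $\ell_1$ is not distortable \cite{j}.
The two steps are combined in Section \ref{S5}.

Theorem \ref{T2} is proved from first principles. To deduce Theorem \ref{T1} we quote, as
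\cite{g1} does, the result (R) and Miljutin's theorem \cite{mi} that $C(K)$ is isomorphic to
$C[0,1]$ for every uncountable compact metrizable $K$.

\section{Preliminaries}\label{S2}

Scalars are real, $K$ is a compact Hausdorff space, and $C(K)^*$ is identified with the space of
regular signed Borel measures on $K$. A family of finite subsets of $\mathbb N$ is \emph{compact}
if it is closed in $\{0,1\}^{\mathbb N}$. Let $c_{00}$ be the space of finitely supported scalar
sequences. For $u\in c_{00}$ and $J\subset\mathbb N$, the vector $u|J$ agrees with $u$ on $J$ and
vanishes elsewhere. For finite sets, $I<J$ means $\max I<\min J$, and $u<v$ means
$\supp u<\supp v$.

A normalized sequence $(x_n)$ in $C(K)$ induces a norm on $c_{00}$: for $u=(a_n)$, put
\begin{equation}\label{norm}
\|u\|=\max_{t\in K}\sum_n|a_nx_n(t)|
=\max_{\sigma_n=\pm1}\Bigl\|\sum_n\sigma_na_nx_n\Bigr\|_\infty .
\end{equation}
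The unit vectors have norm one, and $\|u|J\|\le\|u\|$ for every $J$. In particular
$\max_n|a_n|\le\|u\|$. For $k\in\mathbb N$ and a family $\mathcal F$ of finite subsets of
$\mathbb N$, define the seminorms
\[
\|u\|_{(k)}=\max\sum_{j=1}^k\|u|J_j\|,
\qquad
\|u\|_{\mathcal F}=\sup_{F\in\mathcal F}\|u|F\|.
\]
The maximum is over all partitions of $\mathbb N$ into $k$ arbitrary, possibly empty, sets
$J_1,\dots,J_k$. We set $\|u\|_{\mathcal F}=0$ when $\mathcal F$ is empty.

We need two known facts, whose proofs we include. For the first, compare \cite[Lemma 5]{b} and
\cite[Lemma 4.1]{g1}. The second goes back to A.~Grothendieck \cite{gr}.

\begin{Lem}\label{L1}
Let $(e_n)$ be a basic sequence in $C(K)$ satisfying \eqref{asy}, and let $(x_n)$ be a normalized
block basis of $(e_n)$. Then the norm \eqref{norm} satisfies
\begin{equation}\label{lat}
\Bigl\|\sum_{i=1}^m u_i\Bigr\|\ge C\sum_{i=1}^m\|u_i\|
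\quad\text{if } u_1<\dots<u_m \text{ and } m\le\min\supp u_1 .
\end{equation}
\end{Lem}

\begin{proof}
The $u_i$ have disjoint supports, so there are signs $\sigma_n$ such that each
$v_i=\sum_n\sigma_nu_i(n)x_n$ has $\|v_i\|_\infty=\|u_i\|$. Since $\min\supp x_n\ge n$,
\eqref{asy} applies to $v_1<\dots<v_m$. Hence
$\|\sum_iu_i\|\ge\|\sum_iv_i\|_\infty\ge C\sum_i\|u_i\|$.
\end{proof}

\begin{Lem}\label{L2}
Let $\lambda$ be a probability measure on $K$, let $V$ be an infinite-dimensional linear subspace
of $C(K)$, not necessarily closed, and let $\epsilon>0$. There is $x\in V$ with $\|x\|_\infty=1$
and $\int|x|\,d\lambda\le\epsilon$.
\end{Lem}

\begin{proof}
We may assume that no non-zero member of $V$ vanishes $\lambda$-a.e. Take $d\ge\epsilon^{-2}$
and $v_1,\dots,v_d\in V$ orthonormal in $L_2(\lambda)$. Since $\int\sum_iv_i^2\,d\lambda=d$,
there is $t\in K$ with $S=\sum_iv_i(t)^2\ge d$. The function $v=\sum_iv_i(t)v_i$ has
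$\|v\|_\infty\ge v(t)=S$ and $\int|v|\,d\lambda\le\|v\|_{L_2(\lambda)}=\sqrt S$. Take
$x=v/\|v\|_\infty$.
\end{proof}

\section{An inequality for $w^*$-compact sets of measures}\label{S3}

Norm-separability enters the proof through the following result.

\begin{Prop}\label{P}
Let $\lambda$ be a probability measure on $K$, and let $(x_n)$ be a normalized sequence in $C(K)$
with $\int|x_n|\,d\lambda\le4^{-n}$. Let $\mathcal M\subset B_{C(K)^*}$ be a $w^*$-compact set of
$\lambda$-absolutely continuous measures which $\rho$-norms the linear span of $(x_n)$, where
$\rho>0$. Then there is a compact family $\mathcal F$ of finite subsets of $\mathbb N$ such that
\begin{equation}\label{key}
(1+\rho/2)\|u\|\le\|u\|_{(2)}+2\|u\|_{\mathcal F}\qquad\text{for all }u\in c_{00}.
\end{equation}
\end{Prop}

\begin{proof}
For $s>0$ let $x_{n,s}=\max\{-s,\min\{x_n,s\}\}$ be the truncation of $x_n$ at height $s$. Put
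\[
\mathcal M_n=\bigl\{\mu\in\mathcal M:\ |\mu(x_{n,s})|\ge\rho s/4
\text{ for some }s\in[2^{-n},2]\bigr\}.
\]
As $\|x_{n,s}-x_{n,s'}\|_\infty\le|s-s'|$, the map $(\mu,s)\mapsto\mu(x_{n,s})$ is continuous on
the compact space $(\mathcal M,w^*)\times[2^{-n},2]$. Hence $\mathcal M_n$ is $w^*$-compact.
Also, $\sum_n2^n|x_n|$ is $\lambda$-integrable, so $2^nx_n\to0$ $\lambda$-a.e. For
$\mu\in\mathcal M$, dominated convergence gives
\[
\sup_{s\ge2^{-n}}\frac{|\mu(x_{n,s})|}{s}\le\int\min\{1,2^n|x_n|\}\,d|\mu|\longrightarrow0 .
\]
Thus each $\mu\in\mathcal M$ lies in only finitely many $\mathcal M_n$, and the family
\[
\mathcal F=\{F\subset\mathbb N:\ \text{some }\mu\in\mathcal M
\text{ lies in }\mathcal M_n\text{ for all }n\in F\}
\]
consists of finite sets. By $w^*$-compactness, a subset of $\mathbb N$ belongs to $\mathcal F$ if
and only if all its finite subsets do. Therefore $\mathcal F$ is compact.

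Let $u=(a_n)\in c_{00}$ and choose $t_0\in K$ with $\|u\|=\sum_n|a_nx_n(t_0)|$. The terms of
\eqref{key} do not depend on the signs of the $a_n$, so we may assume that $x=\sum_na_nx_n$ has
$\|x\|_\infty=\|u\|$. Choose $\mu\in\mathcal M$ with $|\mu(x)|\ge\rho\|u\|$, and put
\[
s_n=|x_n(t_0)|+2^{-n}\in[2^{-n},2],\qquad y=\sum_na_nx_{n,s_n}.
\]

We first estimate $x-y$. Given $t\in K$, let $J=\{n:|x_n(t)|>s_n\}$. Then
\begin{align*}
|x(t)-y(t)|&\le\sum_{n\in J}|a_n|\bigl(|x_n(t)|-|x_n(t_0)|\bigr)\\
&=\sum_{n\in J}|a_nx_n(t)|+\sum_{n\notin J}|a_nx_n(t_0)|-\|u\|
\ \le\ \|u\|_{(2)}-\|u\|.
\end{align*}

We next estimate $\mu(y)$. For every $I\subset\mathbb N$,
\[
\sum_{n\in I}|a_n|s_n\le\|u|I\|+\sup_{n\in I}|a_n|\le2\|u|I\|.
\]
The set $F=\{n:\mu\in\mathcal M_n\}$ belongs to $\mathcal F$. We have
$|\mu(x_{n,s_n})|\le s_n$ for all $n$, and $|\mu(x_{n,s_n})|<\rho s_n/4$ for $n\notin F$. Hence
\[
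|\mu(y)|\le\sum_{n\in F}|a_n|s_n+\frac\rho4\sum_n|a_n|s_n
\le2\|u\|_{\mathcal F}+\frac\rho2\|u\|.
\]
Substituting these two estimates in $\rho\|u\|\le\|x-y\|_\infty+|\mu(y)|$ gives \eqref{key}.
\end{proof}

\section{A property of asymptotic $\ell_1$ norms}\label{S4}

In $\ell_1$ the norm is additive over partitions, and there are normalized vectors which are
almost zero on every member of a given compact family. We show that asymptotic $\ell_1$ norms
retain enough of this behaviour to exclude \eqref{key}. Throughout the section, $\|\cdot\|$ is a
norm of the form \eqref{norm} which satisfies \eqref{lat}.

\begin{Def}
A family $\mathcal G$ of finite subsets of $\mathbb N$ is \emph{large} if there are $\theta>1$,
$A>0$ and $k,r\in\mathbb N$ such that
\begin{equation}\label{large}
\theta\|u\|\le\|u\|_{(k)}+A\|u\|_{\mathcal G}
\qquad\text{for all }u\in c_{00}\text{ supported in }(r,\infty).
\end{equation}
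\end{Def}

A large family is non-empty, because $\|u\|_{(k)}=\|u\|=1$ for each of the unit vectors of
$c_{00}$.

\begin{Thm}\label{T3}
No compact family of finite subsets of $\mathbb N$ is large.
\end{Thm}

The proof uses two lemmas. The first is the iteration mentioned in the introduction.

\begin{Lem}\label{L3}
If $\mathcal G$ is large, then the constant $\theta$ in \eqref{large} can be taken arbitrarily
large, at the cost of changing $k$ and $A$.
\end{Lem}

\begin{proof}
Let $u$ be supported in $(r,\infty)$. Split it into $l$ pieces whose norms add up to
$\|u\|_{(l)}$, apply \eqref{large} to each piece, and add. This gives
\[
\theta\|u\|_{(l)}\le\|u\|_{(kl)}+lA\|u\|_{\mathcal G}.
\]
By induction on $j$, we obtain
\begin{equation}\label{iter}
\theta^j\|u\|\le\|u\|_{(k^j)}+A_j\|u\|_{\mathcal G},
\end{equation}
where $A_1=A$ and $A_{j+1}=\theta A_j+k^jA$.
\end{proof}

For a finite set $I$, write $\mathcal G(I)=\{F\in\mathcal G:F\cap I\ne\emptyset\}$.

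\begin{Lem}\label{L4}
If $\mathcal G$ is large and $p\in\mathbb N$, then $\mathcal G(I)$ is large for some finite set
$I\subset(p,\infty)$.
\end{Lem}

\begin{proof}
Suppose not. By Lemma \ref{L3}, we may assume that \eqref{large} holds with $\theta C\ge3$. Fix
an integer $m>\max\{A,r,p\}$. Choose successively normalized vectors $u_1<\dots<u_m$, supported
in $(m,\infty)$, such that
\begin{equation}\label{choice}
\|u_i\|_{(k)}+A\|u_i\|_{\mathcal G(I_i)}<2,
\qquad\text{where }I_i=\bigcup_{j<i}\supp u_j .
\end{equation}
This is possible because $\mathcal G(I_i)$ is not large, so that \eqref{large} fails for it with
the constants $2,k,A$ and every value of $r$.

Put $u=\sum_iu_i$ and let $F\in\mathcal G$. The first non-zero term of $\sum_i\|u_i|F\|$, if there
is one, is at most $1$. For every later index $i$, the set $F$ belongs to $\mathcal G(I_i)$. Hence
$\|u\|_{\mathcal G}\le1+\sum_i\|u_i\|_{\mathcal G(I_i)}$. Now \eqref{lat}, \eqref{large} and
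\eqref{choice} give
\begin{align*}
3m\le\theta\|u\|&\le\|u\|_{(k)}+A\|u\|_{\mathcal G}\\
&\le A+\sum_{i=1}^m\bigl(\|u_i\|_{(k)}+A\|u_i\|_{\mathcal G(I_i)}\bigr)<A+2m,
\end{align*}
contrary to $m>A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\mathcal F$ is compact and large. Repeated use of Lemma \ref{L4} produces finite
sets $I_1<I_2<\cdots$ such that each family
\[
\mathcal F_j=\{F\in\mathcal F:\ F\cap I_i\ne\emptyset\text{ for all }i\le j\}
\]
is large, hence non-empty. These families decrease, and they are closed in $\mathcal F$ because
the $I_i$ are finite. By compactness, some $F\in\mathcal F$ meets every $I_i$. This is impossible,
since $F$ is finite.
\end{proof}

\section{Proof of the main result}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that a norm-separable, $w^*$-compact set $\mathcal M\subset B_{C(K)^*}$ $\rho$-norms a
subspace with a basis $(e_n)$ satisfying \eqref{asy}, where $\rho>0$. Let $(\mu_j)$ be norm-dense
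in $\mathcal M$, and let $\lambda$ be the probability measure proportional to
$\sum_j2^{-j}|\mu_j|$. Every member of $\mathcal M$ is absolutely continuous with respect to
$\lambda$.

Applying Lemma \ref{L2} to the linear spans of tails of $(e_n)$, we obtain a normalized block
basis $(x_n)$ with $\int|x_n|\,d\lambda\le4^{-n}$. By Lemma \ref{L1}, the norm induced by $(x_n)$
satisfies \eqref{lat}. By Proposition \ref{P}, some compact family is large for this norm. This
contradicts Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\|T\|=1$. Condition \eqref{asy} is preserved by isomorphisms, up to the value
of $C$, so $T$ is bounded below on an asymptotic $\ell_1$ subspace $X$ of $C(K)$. The
$w^*$-compact set $T^*(B_{Y^*})$ norms $X$, and by Theorem \ref{T2} it is not norm-separable. In
particular $C(K)^*$ is not separable, so $K$ is uncountable. By Miljutin's theorem $C(K)$ is
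isomorphic to $C[0,1]$, and (R) shows that $T$ preserves a copy of $C(K)$.
\end{proof}

\begin{Rem}
Theorems \ref{T1} and \ref{T2} remain true if $C$ in \eqref{asy} is replaced by numbers $C_m>0$
with $\log C_m/\log m\to0$. This covers Schlumprecht's space \cite{s}, for which
$C_m=1/\log_2(m+1)$.

Indeed, the new condition is preserved by isomorphisms, and Lemma \ref{L1} holds with $C_m$ in
place of $C$. The only other use of $C$ is in Lemma \ref{L4}. There we need an instance of
\eqref{large} and an integer $m>\max\{A,r,p\}$ with $\theta C_m\ge3$. Start from any instance of
\eqref{large} and fix an integer $B>\max\{A,\theta+k\}$. The constants in \eqref{iter} satisfy
$A_j\le A(\theta+k)^{j-1}<B^j$, while $\theta^jC_{B^j}\to\infty$ because $\log C_{B^j}=o(j)$. So
\eqref{iter} with $m=B^j$ is such an instance for all large $j$.
\end{Rem}

\end{document}
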